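# Van den Bergh duality for Lie–Rinehart algebras by conjugation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambre and Le Meur proved that the enveloping algebra of a Lie–Rinehart algebra $(S,L)$ inherits Van den Bergh duality from $S$, and they determined its inverse dualising bimodule. We give a short proof of the full theorem that uses no Lie–Rinehart (co)homology. The duality is lifted from the symmetric algebra of $L$. The bimodule structure is then read off from conjugation by $1+\varepsilon\alpha$ over the dual numbers. The flatness hypothesis of the original theorem is not needed.

## 1. Introduction

### The theorem

Fix a commutative ring $R$ and write $\otimes=\otimes_R$. A module is *perfect* if it has a finite resolution by finitely generated projective modules. For an $R$-algebra $A$, put $A^e=A\otimes A^{\rm op}$ and
$$E^i(A)=\operatorname{Ext}^i_{A^e}(A,A^e).$$
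This right $A^e$-module is an $A$-bimodule via $a\xi b=\xi\,(b\otimes a)$. The algebra $A$ has *Van den Bergh duality in dimension $m$* if $A$ is perfect over $A^e$, $E^i(A)=0$ for $i\ne m$, and $E^m(A)$ is an invertible bimodule. If $A$ is commutative, then $E^i(A)$ is killed by the kernel of $A^e\to A$, so its two $A$-actions agree.

A *Lie–Rinehart algebra* $(S,L)$ consists of a commutative $R$-algebra $S$, an $S$-module $L$ with an $R$-Lie bracket, and an $S$-linear Lie map $L\to\operatorname{Der}_R(S)$, $\alpha\mapsto\partial_\alpha$, such that $[\alpha,s\beta]=s[\alpha,\beta]+\partial_\alpha(s)\beta$. Its enveloping algebra $U$ is generated by the algebra $S$ and the Lie algebra $L$, subject to two relations: the product of $s$ and $\alpha$ is $s\alpha\in L$, and $\alpha s-s\alpha=\partial_\alpha(s)$.

We assume throughout that

* $S$ has Van den Bergh duality in dimension $n$;
* $L$ is a finitely generated projective $S$-module of constant rank $d$.

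Exterior powers and duals $(-)^\vee$ are taken over $S$, and we identify $\Lambda^dL^\vee$ with $(\Lambda^dL)^\vee$. The $S$-modules
$$D=E^n(S),\qquad N=\Lambda^dL^\vee\otimes_SD$$
are invertible. Both factors of $N$ carry Lie derivatives. On the first,
$$(\lambda_\alpha\varphi)(\beta_1,\dots,\beta_d)=\partial_\alpha\big(\varphi(\beta_1,\dots,\beta_d)\big)-\sum_i\varphi(\beta_1,\dots,[\alpha,\beta_i],\dots,\beta_d).$$
For the second, let $\partial\in\operatorname{Der}_R(S)$ and $\partial^e=\partial\otimes1+1\otimes\partial$. Take a projective $S^e$-resolution $Q\to S$ and an $R$-linear chain map $\partial_Q$ lifting $\partial$, with $\partial_Q(xq)=\partial^e(x)q+x\,\partial_Q(q)$. (On a free resolution, construct $\partial_Q$ inductively on basis elements.) For a cocycle $f\colon Q_n\to S^e$, set
$$\mathcal L_\partial[f]=[\partial^e\circ f-f\circ\partial_Q].$$
Lemma 1(b) below shows that this is independent of the choices. Both $\lambda_\alpha$ and $\mathcal L_{\partial_\alpha}$ satisfy the Leibniz rule relative to $\partial_\alpha$, so we may define an operator on $N$ by
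$$\alpha\cdot(\varphi\otimes e)=\lambda_\alpha\varphi\otimes e+\varphi\otimes\mathcal L_{\partial_\alpha}e.\tag{1}$$

**Theorem.** *The algebra $U$ has Van den Bergh duality in dimension $n+d$. Formula (1) makes $N$ a left $U$-module, and there is an isomorphism of $U$-bimodules*
$$\operatorname{Ext}^{n+d}_{U^e}(U,U^e)\cong F(N).$$
*Here $F(N)$ is the left $U$-module $U\otimes_SN$ with right action*
$$(u\otimes\nu)s=us\otimes\nu,\qquad(u\otimes\nu)\alpha=u\alpha\otimes\nu-u\otimes\alpha\cdot\nu.\tag{2}$$

With the additional hypothesis that $S$ is flat over $R$, this is Theorem 1 of Lambre and Le Meur [LL].

### Previous work

Yekutieli [Y] treated finite-dimensional Lie algebras over a field, and differential operators on smooth affine varieties in characteristic zero. Chemla [C] treated complex Lie algebroids.

The general proof in [LL] uses an adjunction between $U$-modules and $U$-bimodules, injective resolutions, a spectral sequence, and Huebschmann's duality theorem for Lie–Rinehart cohomology [H]. It needs three further arguments: a compactness argument for perfectness, a chain homotopy calculation to show that $N$ is a $U$-module, and bimodule calculations to show that $F(N)$ is invertible.

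Kordon and Lambre [KL] gave a more direct derivation of the duality over a field. It is the simplest earlier one that I know of. They construct a $U$-module structure on the Hochschild cohomology $H^q(S,M)$ of a $U$-bimodule $M$, and compare its descriptions by injective and projective resolutions. They then use the adjunction of [LL] to obtain a spectral sequence $\operatorname{Ext}^p_U(S,H^q(S,M))\Rightarrow H^{p+q}(U,M)$.

### What is new

The proof below computes Ext only over commutative rings. The Poincaré–Birkhoff–Witt filtration exhibits $N$ as the lowest filtered piece of $E^{n+d}(U)$, compatibly with automorphisms. Applying this compatibility to conjugation by $1+\varepsilon\alpha$ gives
$$\alpha\nu-\nu\alpha=\alpha\cdot\nu\qquad(\alpha\in L,\ \nu\in N).\tag{3}$$
This identity determines the bimodule. It also implies the module axioms for $N$ and $F(N)$, so they need not be established beforehand. None of the tools listed above is used. The proof removes the flatness hypothesis, and it applies to twisted enveloping algebras as well (Section 4).

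Lifting duality from an associated graded algebra is a known technique, and I claim no novelty for Lemma 3; see [V], [Y] and [WZ]. In the Calabi–Yau setting over a field, Wu and Zhu [WZ] also relate the Nakayama automorphism of a filtered algebra to the modular derivation of its associated graded algebra, using homological determinants. The action of automorphisms on $E^i(A)$ is used in [LMZ, §4].

Besides elementary homological algebra, we use three classical facts.

* **PBW** [R, Theorem 3.1]. Filter $U$ by placing $S$ in degree $0$ and $L$ in degree $1$. If $L$ is $S$-projective, the natural map $\operatorname{Sym}_SL\to\operatorname{gr}U$ is an isomorphism.
* **Koszul.** The Koszul complex of a regular sequence of length $d$ in a commutative ring resolves the quotient ring. Its dual has cohomology only in degree $d$, where it is again the quotient ring.
* **Morita.** An $A$-bimodule $E$ is invertible if it is a finitely generated projective generator as a left module and right multiplication $A^{\rm op}\to\operatorname{End}_A(E)$ is bijective.

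## 2. Three lemmas

### Automorphisms

An automorphism $\sigma$ of an $R$-algebra $A$ acts on $E^i(A)$ by transport of structure. Explicitly, let $P\to A$ be a projective $A^e$-resolution and put $\sigma^e=\sigma\otimes\sigma$. Lift $\sigma^{-1}$ to a chain map $\tau\colon P\to P$ that is semilinear for $(\sigma^e)^{-1}$, and set
$$\sigma_*[f]=[\sigma^e\circ f\circ\tau].$$
By the comparison theorem, $\tau$ exists and $\sigma_*$ depends on neither $P$ nor $\tau$.

Let $R[\varepsilon]$ be the ring of dual numbers, with $\varepsilon^2=0$, and write $M[\varepsilon]=M\otimes R[\varepsilon]$. We always regard $A[\varepsilon]$ as an algebra over the ground ring $R[\varepsilon]$. The resolution $P[\varepsilon]$ shows that $E^i(A[\varepsilon])=E^i(A)[\varepsilon]$.

**Lemma 1.**

(a) *If $\sigma$ is conjugation by a unit $u\in A$, then $\sigma_*\xi=u\xi u^{-1}$.*

(b) *For $\partial\in\operatorname{Der}_R(S)$, the automorphism $1+\varepsilon\partial$ of $S[\varepsilon]$ acts on $D[\varepsilon]$ as $1+\varepsilon\mathcal L_\partial$.*

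*Proof.* (a) The automorphism $\sigma^e$ is conjugation by $x=u\otimes u^{-1}$, so we may take $\tau(p)=x^{-1}p$. Then $\sigma^ef\tau(p)=f(p)x^{-1}$, and $\xi x^{-1}=u\xi u^{-1}$.

(b) Here $\sigma^e=1+\varepsilon\partial^e$, and we may take $\tau=1-\varepsilon\partial_Q$. ∎

### The commutative case

Let $G=\operatorname{Sym}_SL$, with its usual grading. A graded $R$-algebra automorphism $\sigma$ of $G$ restricts to $S$ and to $L$. It therefore acts on $N$, by
$$\varphi\otimes e\longmapsto(\sigma\circ\varphi\circ\Lambda^d\sigma^{-1})\otimes(\sigma|_S)_*e.\tag{4}$$

**Lemma 2.** *The $G^e$-module $G$ is perfect, $E^i(G)=0$ for $i\ne n+d$, and*
$$E^{n+d}(G)\cong G\otimes_SN$$
*as graded $G$-modules, with $N$ in degree $-d$. This isomorphism commutes with graded automorphisms of $G$ and with extension of scalars to $R[\varepsilon]$.*

*Proof.* Put $W=G\otimes_SG=G^e\otimes_{S^e}S$. Since $G$ is projective over $S$, the ring $G^e$ is flat over $S^e$. As $S$ is perfect over $S^e$, flat base change shows that $W$ is perfect over $G^e$ and that
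$$\operatorname{Ext}^q_{G^e}(W,G^e)=G^e\otimes_{S^e}E^q(S)=W\otimes_SE^q(S).$$
Pass to finite direct sums and summands. Every finitely generated projective $W$-module $V$ is then perfect over $G^e$, and pulling back classes along maps $V\to W$ gives a natural isomorphism
$$\operatorname{Hom}_W(V,W)\otimes_SE^q(S)\xrightarrow{\ \sim\ }\operatorname{Ext}^q_{G^e}(V,G^e).\tag{5}$$

Let $K_p=W\otimes_S\Lambda^pL$ be the Koszul complex of the map $L\to W$, $\alpha\mapsto\alpha\otimes1-1\otimes\alpha$. Give $\Lambda^pL$ internal degree $p$. Locally on $\operatorname{Spec}S$, this is the Koszul complex of the regular sequence $(x_i-y_i)$ in $S[x_1,\dots,x_d,y_1,\dots,y_d]$. Hence $K$ resolves $G$, and $\operatorname{Hom}_W(K,W)$ has cohomology only in degree $d$, where it is $G\otimes_S\Lambda^dL^\vee$.

Thus $G$ has a finite resolution by perfect $G^e$-modules, so it is perfect. By (5), $\operatorname{Ext}^q_{G^e}(K_p,G^e)=0$ for $q\ne n$. Dimension shifting along $K$ therefore gives, for every $p\in\mathbb Z$,
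$$E^{n+p}(G)\cong H^p\big(\operatorname{Ext}^n_{G^e}(K_\bullet,G^e)\big)\cong H^p\big(\operatorname{Hom}_W(K,W)\big)\otimes_SD.$$
The second isomorphism uses (5) and the flatness of $D$ over $S$. This proves the assertions about $E^i(G)$.

The resulting $G$-linear isomorphism restricts on $N$ to the composite
$$N\longrightarrow\operatorname{Ext}^n_{S^e}(\Lambda^dL,S^e)\longrightarrow\operatorname{Ext}^n_{G^e}(K_d,G^e)\longrightarrow E^{n+d}(G).$$
The three maps are $\varphi\otimes e\mapsto\varphi^*e$, flat base change, and the iterated connecting map of $K$. None of them involves a choice, and a graded automorphism of $G$ acts on the complex $K$. So each map commutes with transport of structure. Each also commutes with $-\otimes R[\varepsilon]$, because $R[\varepsilon]$ is finite free over $R$. ∎

### Lifting along a filtration

All filtrations $X_{\le k}$ of modules are increasing, exhaustive, and zero for $k\ll0$. Induction on $k$ gives the following familiar fact.

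> $(*)$ If $C$ is a complex of filtered modules and $H^i(\operatorname{gr}C)=0$, then $H^i(C_{\le k})=0$ for all $k$, and so $H^i(C)=0$.

In particular, a filtered map is bijective if its associated graded map is.

**Lemma 3.** *Let $A$ be a filtered $R$-algebra with $A_{\le-1}=0$, whose filtration splits as a filtration of $R$-modules. Put $\bar A=\operatorname{gr}A$. Suppose that $\bar A$ is perfect over $\bar A^e$ and that $E^i(\bar A)=0$ for $i\ne m$. Then the same two statements hold for $A$. Moreover, $E^m(A)$ is a filtered bimodule with*
$$\operatorname{gr}E^m(A)\cong E^m(\bar A).$$
*For every automorphism $\sigma$ of the filtered algebra $A$, the map $\sigma_*$ is filtered and $\operatorname{gr}(\sigma_*)=(\operatorname{gr}\sigma)_*$.*

*Proof.* Give $B=A^e$ the tensor product filtration. The splitting implies $\operatorname{gr}B=\bar A^e$.

There is a filtered resolution $P\to A$ by finite direct sums of shifted copies of $B$ such that $\operatorname{gr}P$ resolves $\bar A$. To build it, start with $B\to A$. At each stage, give the kernel $Z$ the induced filtration. Then $\operatorname{gr}Z$ is the kernel of the associated graded surjection. It is finitely generated by Schanuel's lemma, since $\bar A$ is perfect. Lift finitely many homogeneous generators of $\operatorname{gr}Z$ to $Z$, and map the next free module onto them.

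For any filtered $B$-module $Y$, the module $\operatorname{Hom}_B(P_i,Y)$ is a finite sum of shifted copies of $Y$. Hence
$$\operatorname{gr}\operatorname{Hom}_B(P,Y)=\operatorname{Hom}_{\bar A^e}(\operatorname{gr}P,\operatorname{gr}Y).\tag{6}$$
Every $B$-module $Y$ can be filtered by $Y_{\le-1}=0$ and $Y_{\le0}=Y$. So (6) and $(*)$ give $\operatorname{Ext}^i_B(A,Y)=0$ for all $Y$ and all $i>\operatorname{pd}_{\bar A^e}\bar A$. Some syzygy of $P$ is therefore projective, and $A$ is perfect.

Now let $C=\operatorname{Hom}_B(P,B)$, a complex of filtered right $B$-modules. By (6), $H^i(\operatorname{gr}C)=E^i(\bar A)$. By $(*)$, the complexes $C$ and $C_{\le k}$ have cohomology only in degree $m$. The long exact sequences thus reduce to
$$0\to H^m(C_{\le k-1})\to H^m(C_{\le k})\to H^m(\operatorname{gr}_kC)\to0.$$
So the modules $H^m(C_{\le k})$ form the required filtration of $E^m(A)=H^m(C)$.

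Finally, each $P_{\le k}$ resolves $A_{\le k}$, by $(*)$. The lift $\tau$ of $\sigma^{-1}$, constructed on basis elements, can therefore be chosen filtered. Then $\operatorname{gr}\tau$ lifts $(\operatorname{gr}\sigma)^{-1}$, which gives the last assertion. ∎

## 3. Proof of the theorem

By PBW, $\operatorname{gr}U=G$. The graded pieces are projective over $S$, so the filtration of $U$ splits over $S$, and hence over $R$. Lemmas 2 and 3 show that $U$ is perfect over $U^e$, that $E^i(U)=0$ for $i\ne n+d$, and that $E=E^{n+d}(U)$ is a filtered bimodule with
$$\operatorname{gr}E=G\otimes_SN.$$
Its lowest piece is $E_{\le-d}=\operatorname{gr}_{-d}E=N$. Thus $N$ is an $S$-subbimodule of $E$ on which $s\nu=\nu s$. The two multiplication maps
$$U\otimes_SN\longrightarrow E\longleftarrow N\otimes_SU\tag{7}$$
are bijective, because their associated graded maps are.

**Invertibility.** The invertible $S$-module $N$ is a finitely generated projective generator. Hence so is the left $U$-module $E\cong U\otimes_SN$. By (7),
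$$\operatorname{End}_U(E)\cong\operatorname{Hom}_S(N,E)\cong\operatorname{Hom}_S(N,N\otimes_SU)\cong U,$$
where the last step uses that $N$ is invertible. Right multiplication by $u$ corresponds to $\nu\mapsto\nu\otimes u$, and so to $u$. By Morita's criterion, $E$ is invertible. Thus $U$ has Van den Bergh duality in dimension $n+d$.

**The identity (3).** Carry out the same construction for $U[\varepsilon]$ over $R[\varepsilon]$, using the resolution $P[\varepsilon]$ in Lemma 3. It yields the inclusion $N[\varepsilon]\subset E[\varepsilon]$.

Let $\alpha\in L$, and let $\sigma$ be conjugation by the unit $1+\varepsilon\alpha$ of $U[\varepsilon]$:
$$\sigma(u)=u+\varepsilon(\alpha u-u\alpha).$$
We compute $\sigma_*\nu$ for $\nu\in N$ in two ways. First, by Lemma 1(a),
$$\sigma_*\nu=(1+\varepsilon\alpha)\,\nu\,(1-\varepsilon\alpha)=\nu+\varepsilon(\alpha\nu-\nu\alpha).$$

Second, $\sigma$ and $\sigma^{-1}$ preserve the filtration, since $G$ is commutative. By Lemmas 3 and 2, $\sigma_*$ acts on the lowest piece $N[\varepsilon]$ by formula (4) for $\operatorname{gr}\sigma$. Now $\operatorname{gr}\sigma$ is $1+\varepsilon\partial_\alpha$ on $S[\varepsilon]$ and $1+\varepsilon[\alpha,-]$ on $L[\varepsilon]$. It therefore acts on the first factor in (4) as $1+\varepsilon\lambda_\alpha$. By Lemma 1(b), it acts on the second as $1+\varepsilon\mathcal L_{\partial_\alpha}$. Hence
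$$\sigma_*\nu=\nu+\varepsilon\,(\alpha\cdot\nu).$$
Comparing the coefficients of $\varepsilon$ proves (3).

**The module structures.** By (3), the operators (1) are commutators inside the bimodule $E$. So they define a Lie action of $L$ on $N$. From $\alpha s-s\alpha=\partial_\alpha(s)$ and $s\nu=\nu s$ we get
$$\alpha\cdot(s\nu)=\partial_\alpha(s)\nu+s(\alpha\cdot\nu),\qquad(s\alpha)\cdot\nu=s(\alpha\cdot\nu).$$
Thus $N$ is a left $U$-module. Finally, in $E$ we have
$$(u\nu)s=(us)\nu,\qquad(u\nu)\alpha=(u\alpha)\nu-u(\alpha\cdot\nu).$$
So the first isomorphism in (7) transports the right action on $E$ to the formulas (2). Hence these formulas define a bimodule $F(N)$, and $F(N)\cong E$. ∎

## 4. Two consequences

**Twisted enveloping algebras.** Let $A$ be any filtered $R$-algebra with $\operatorname{gr}A=\operatorname{Sym}_SL$, where $S$ and $L$ satisfy the two standing assumptions. Commutators in $A$ define the Lie–Rinehart structure on $(S,L)$. Up to and including the proof of (3), Section 3 used nothing else about $U$. Therefore $A$ has Van den Bergh duality in dimension $n+d$, and $E^{n+d}(A)=A\otimes_SN$. Conjugation by $1+\varepsilon a$ shows that the right action is determined by
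$$\nu a=a\nu-\bar a\cdot\nu\qquad(a\in A_{\le1},\ \nu\in N),$$
where $\bar a\in L$ is the class of $a$.

**The Nakayama automorphism.** We also recover [LL, Theorem 2], again without flatness. Suppose that $D\cong S$ and that $\Lambda^dL^\vee$ is free on $\varphi$. Define $t\colon L\to S$ by $\lambda_\alpha\varphi=-t(\alpha)\varphi$.

Put $T=\operatorname{Tor}^{S^e}_n(S,S)=H_n(S\otimes_{S^e}Q)$, with $\mathcal L_\partial$ induced by $\partial\otimes1+1\otimes\partial_Q$. Evaluation followed by the multiplication $\mu\colon S^e\to S$ gives a pairing $D\times T\to S$, induced by $\langle f,s\otimes q\rangle=s\,\mu(f(q))$. Directly from the definitions,
$$\partial\langle e,\omega\rangle=\langle\mathcal L_\partial e,\omega\rangle+\langle e,\mathcal L_\partial\omega\rangle.\tag{8}$$
The pairing identifies $T$ with $D^\vee$. Indeed, take $Q$ finite with finitely generated terms. Then $S\otimes_{S^e}Q=\operatorname{Hom}_{S^e}(Q^*,S)$, where $Q^*=\operatorname{Hom}_{S^e}(Q,S^e)$ is a bounded complex of projectives whose only cohomology is $D$, in degree $n$.

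Choose a free generator $\omega$ of $T$, and define the divergence by $\mathcal L_\partial\omega=\operatorname{div}(\partial)\,\omega$.

**Corollary.** *The bimodule $E^{n+d}(U)$ is isomorphic to $U$ with its right action twisted by the automorphism $\theta$ given by*
$$\theta(s)=s,\qquad\theta(\alpha)=\alpha+t(\alpha)+\operatorname{div}(\partial_\alpha).$$

*Proof.* Let $e\in D$ satisfy $\langle e,\omega\rangle=1$. By (8), $\mathcal L_\partial e=-\operatorname{div}(\partial)e$. By (7), the element $\nu=\varphi\otimes e$ is a basis of $E$ on each side. So $\nu u=\theta(u)\nu$ defines an automorphism $\theta$ of $U$ that fixes $S$. By (1) and (3),
$$\nu\alpha=\alpha\nu-\alpha\cdot\nu=\big(\alpha+t(\alpha)+\operatorname{div}(\partial_\alpha)\big)\nu.\qquad∎$$
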